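\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\VC{\operatorname{VC}}
\def\St{\operatorname{St}}
\def\Aut{\operatorname{Aut}}
\def\SL{\operatorname{SL}}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cC{\mathcal C}
\newcommand{\seq}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\smd}{\mathbin{\triangle}}
\newcommand{\clqed}{\hfill$\dashv_{\text{\scriptsize claim}}$\medskip}

\title{Optimal bounds for NIP arithmetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

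\begin{abstract}
Let $A$ be a set of density $\alpha$ in a finite group, and suppose its right translates have VC-dimension at most $d$. We show that, up to an error of $\epsilon|A|$, the set $A$ is a union of $(2d/\alpha\epsilon)^{O(d)}$ translates of a Bohr neighborhood in a subgroup, and that the corresponding regularity statement holds. The previous bounds, due to Conant, Pillay, and Terry and to Conant and Terry, were ineffective. Our bound on the density of the Bohr neighborhood is optimal in $d$ and $\epsilon$ simultaneously, up to the constant in the exponent. The main ingredient is a Bogolyubov lemma for arbitrary finite groups, with polynomial density and polylogarithmically many factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $G$ be a finite group and fix $A,B\seq G$. Write $\VC^r_B(A)$ and $\VC^\ell_B(A)$ for the VC-dimensions of $\{Ax:x\in B\}$ and $\{xA:x\in B\}$. For $\epsilon>0$, set
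\begin{align*}
\St^r_\epsilon(A)&=\{x\in G:|Ax\smd A|\leq\epsilon|A|\},\\
Z^\ell_\epsilon(A,B)&=\{g\in G:\min\{|gB\cap A|,|gB\setminus A|\}\geq\epsilon|B|\}.
\end{align*}
A \textbf{$(\delta,m)$-Bohr neighborhood} in a subgroup $H\leq G$ is a set of the form $\{x\in H:|\chi_i(x)-1|<\delta\text{ for all }i\leq m\}$, where $\chi_1,\ldots,\chi_m\colon H\to S^1$ are homomorphisms. The NIP arithmetic regularity lemma of Conant, Pillay, and Terry \cite{CPT} describes sets of bounded VC-dimension in terms of these objects. Conant and Terry proved it in the following form.

\begin{theorem}[{\cite[Theorem 4.1]{CT}}]\label{thm:CT}
Let $A$ be a nonempty subset of a finite group $G$, with $\alpha=|A|/|G|$ and $d=\max\{\VC^\ell_A(A),\VC^r_A(A)\}$. For any $\epsilon\in(0,1)$, there are a Bohr neighborhood $B\seq\St^r_\epsilon(A)$ of complexity $O_{d,\alpha,\epsilon}(1)$ and a set $F\seq A$ of size $O_{d,\alpha,\epsilon}(1)$ such that $|A\smd FB|<\epsilon|A|$ and $|Z^\ell_\epsilon(A,B)|\leq\epsilon|A|$.
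\end{theorem}

Here $B$ lies in a normal subgroup, and its complexity bounds $\delta\inv$, $m$, and the index of that subgroup. The proofs in \cite{CPT,CT} give no bound on the complexity, and finding one is the problem that motivates \cite{CT}.

More is known in special cases. Polynomial bounds in $1/\epsilon$ hold for groups of bounded exponent, by Alon, Fox, and Zhao \cite{AFZ} in the abelian case and by Conant \cite{Co} in general. Sisask \cite{Sis} gave explicit bounds for all finite abelian groups, though the resulting number of translates is not polynomial in $1/\epsilon$ (see \cite[Section 5.4]{CT}). If Bohr neighborhoods are replaced by coset nilprogressions, then \cite[Corollary 5.7]{CT} gives the bound $O_d((\alpha\epsilon)^{-O(d^2)})$, with an ineffective leading constant. For abelian groups that constant can be taken to be $\exp(O(d^{14}))$.

\subsection{Overview}
Our main result determines the correct order of the bound. All implied constants below are absolute.

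\begin{theorem}\label{thm:main}
Let $A$ be a nonempty subset of a finite group $G$, with $\alpha=|A|/|G|$ and $\VC^r_A(A)\leq d$, where $d\geq1$. For any $\epsilon\in(0,1)$, there are a number
\[
N\leq(2d/\alpha\epsilon)^{O(d)},
\]
a subgroup $H\leq G$, and a $(1/2,m)$-Bohr neighborhood $B\seq\St^r_\epsilon(A)$ in $H$, such that $[G:H]$, $2^m$, and $|G|/|B|$ are at most $N$ and the following hold.
\begin{enumerate}[$(i)$]
\item \textnormal{(structure)} $|A\smd FB|<\epsilon|A|$ for some $F\seq A$ with $|F|\leq N$.
\item \textnormal{(regularity)} $|Z^\ell_\epsilon(A,B)|\leq\epsilon|A|$.
\end{enumerate}
\end{theorem}

The subgroup $H$ cannot be required to be normal (Remark \ref{rem:normal}). Passing to its normal core gives Theorem \ref{thm:CT} itself, with the bound $\exp((2d/\alpha\epsilon)^{O(d)})$ (Corollary \ref{cor:normal}). The next result shows that both $\epsilon^{-O(d)}$ and $d^{O(d)}$ are needed in Theorem \ref{thm:main}.

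\begin{theorem}\label{thm:lower}
Let $d$ be a positive multiple of $3$ and let $0<\epsilon\leq1/15$. There are a finite group $G$ and a set $A\seq G$, with $|A|\geq|G|/2$ and $\VC^\ell_G(A),\VC^r_G(A)\leq d$, such that the following holds. If $B$ is any Bohr neighborhood in any subgroup of $G$, and $|Z^\ell_\epsilon(A,B)|\leq\epsilon|G|$, then $|G|/|B|\geq(d/264\epsilon)^{d/9}$.
\end{theorem}

Theorem \ref{thm:main} is deduced from a statement that does not involve VC-dimension.

\begin{theorem}\label{thm:Bogo}
Let $G$ be a finite group and let $S\seq G$ be symmetric, with $|S|\geq\alpha|G|$. Then there are a subgroup $H$ of index at most $\alpha^{-O(1)}$ and a $(1/2,m)$-Bohr neighborhood $B$ in $H$ such that
\[
B\seq S^k,\qquad m=O(\log(2/\alpha)),\qquad k\leq(\log(4/\alpha))^{O(1)}.
\]
\end{theorem}

Polynomial Bogolyubov theorems with boundedly many factors are known for $\SL_n(q)$ and for sufficiently dense subsets of $A_n$, by Evra, Kindler, and Lifshitz \cite{EKL} and Keevash and Lifshitz \cite{KL}. We use the first of these, as well as the classification of finite simple groups. Also related is the ineffective theorem of Breuillard and Tointon \cite{BT} that groups of very large diameter have virtually abelian quotients. We do not treat the results of \cite{CT} on sets of bounded tripling in infinite groups.

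\subsection{Methods}
As in \cite{AFZ,Sis,CT}, we look for structure inside a stabilizer. By Haussler's Packing Lemma, $\St^r_{\epsilon/k}(A)$ has density $(\alpha\epsilon/2k)^{O(d)}$, and its $k$th power lies in $\St^r_\epsilon(A)$. So we can afford the value of $k$ in Theorem \ref{thm:Bogo}. The work in that theorem is to find a subgroup $H$ of polynomial index with $[H,H]\seq S^k$. We do this by two density increment arguments. The first reduces to solvable groups, and the second to abelian groups.

Several ideas are borrowed. We find short generators of normal subgroups using Milnor's lemma \cite{Mil} and the derived series, following Eberhard, Maini, Sabatini, and Tracey \cite{EMST}. Their diameter bounds depend on the exponents of abelian sections, and on Babai's conjecture for the simple factors. We handle abelian sections by letting $S$ act on a lattice of characters (Lemma \ref{lem:lattice}). This adapts the Frobenius--Bieberbach proof of Jordan's theorem, the choice of scale in \cite{Kle}, and the polynomial method of \cite{DGS}. For simple factors, we first pass to a subgroup in which $S$ has no density increment, as in \cite{EKL,KL}. Only the dense case of Babai's conjecture is then needed, and we prove it in Lemma \ref{lem:simple}, using an averaging argument suggested by Ozawa's proof of Gromov's theorem \cite{Oz}.

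\subsection*{Outline}
Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:lemmas} the main lemmas on normal subgroups. Theorems \ref{thm:Bogo}, \ref{thm:main}, and \ref{thm:lower} are proved in Sections \ref{sec:Bogo}, \ref{sec:NIP}, and \ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and basic definitions}
Groups are finite, and $\log$ and $\exp$ are to base $2$. A set $S$ is \textbf{symmetric} if $1\in S=S\inv$. We write $G',G^{(2)},\ldots$ for the derived series and $G^{(\infty)}$ for its last term. Representations are unitary and finite-dimensional. A group is \textbf{semisimple} if it is a direct product of nonabelian simple groups.

Throughout, $D$ is an integer larger than a suitable absolute constant.

\begin{definition}
A \textbf{$D$-pair} $(G,S)$ consists of a group $G$ and a symmetric generating set $S$ with $|S|\geq2^{-D}|G|$. A subset or element of $G$ is \textbf{short} if it lies in $S^{D^{O(1)}}$. A subgroup is \textbf{short-generated} if it is generated by a short set. An irreducible representation is \textbf{$\delta$-slow} if it has a unit vector $v$ with $\|sv-v\|\leq\delta$ for all $s\in S$.
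\end{definition}

In each statement about short sets, the exponents in the conclusion depend only on those in the hypotheses. Quotients of $D$-pairs are $D$-pairs. Several proofs use a number $L$, which is a fixed power of $D$ whose exponent is chosen after all the others in that proof.

\subsection{Known results}

\begin{fact}[Haussler \cite{Ha}; see {\cite[Section 2.2]{CT}}]\label{fact:HPL}
A family of subsets of a finite set $X$ with VC-dimension at most $d$, and with pairwise symmetric differences larger than $\eta|X|$, has at most $(30/\eta)^d$ members.
\end{fact}

\begin{fact}\label{fact:groups}$~$
\begin{enumerate}[$(a)$]
\item \cite{Gl} A solvable group of order $n$ has derived length $O(\log\log4n)$.
\item \cite{BS} A permutation group of degree $h$ has diameter $2^{O(\sqrt{h\log h})}$ with respect to any generating set.
\item \cite{PS} A primitive group of degree $n$ not containing $A_n$ has order at most $4^n$.
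\item Let $T$ be nonabelian simple. By the classification, $|\Aut(T)|\leq|T|^2$ and $\Aut(T)/T$ has derived length at most $3$. By \cite{LiSh}, every element of $T$ is a product of $O(\log|T|)$ conjugates of any given $x\neq1$.
\item \cite{LaSe} A simple group of Lie type of rank $r$ over $\mathbb F_q$ has order $q^{O(r^2)}$, and its nontrivial irreducible projective representations have dimension $q^{\Omega(r)}$.
\item \cite[Theorem 1.2]{EKL} If $X\seq\SL_m(q)$ has density $\beta>0$, then $XX\inv XX\inv$ contains a subgroup of density at least $\beta^{O(1)}$ that is conjugate to a standard block $\SL_{m'}(q)$.
\end{enumerate}
\end{fact}

\subsection{Short generating sets}
Parts $(b)$ and $(c)$ below follow \cite[Section 3]{EMST}, with $D$ in place of $\log|G|$.

\begin{lemma}\label{lem:gen}
Let $(G,S)$ be a $D$-pair and let $\ell\geq2$.
\begin{enumerate}[$(a)$]
\item $|S^2\cap K|\geq|K||S|/|G|$ for all $K\leq G$. So if $K\cap S^\ell$ generates $K$, then $(K,K\cap S^\ell)$ is a $D$-pair.
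\item The normal closure of a subset of $S^\ell$ is generated by its elements in $S^{\ell+2D}$. In particular, any $N\unlhd G$ has a short-generated subgroup of index at most $2^D$ that is normal in $G$.
\item If $N\unlhd G$ is short-generated and $j=O(\log D)$, then $N^{(j)}$ is short-generated. If $N_1,\ldots,N_u\unlhd G$ are short-generated and $u\leq D^{O(1)}$, then $\bigcap N_i$ has a short-generated normal subgroup containing all perfect subgroups of $\bigcap N_i$.
\item If $K\leq N\leq G$, $N$ is short-generated, and $N=\Sigma K$ with $\Sigma$ short, then $K$ is short-generated.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a)$, take a coset of $K$ on which $S$ is densest; this does not require $S$ to generate $G$. For $(b)$, let $N$ be the normal closure. The subgroups $K_j=\langle N\cap S^{\ell+2j}\rangle$ have index at most $2^D$ in $N$, and $sK_js\inv\leq K_{j+1}$ for $s\in S$. So $K_j=K_{j+1}$ for some $j\leq D$. Then $K_j$ is normal and equals $N$. For the second assertion, take the normal closure of $N\cap S^2$.

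By $(b)$, if two normal subgroups have generators in $S^\ell$, then their commutator subgroup has generators in $S^{4\ell+2D}$. This can be iterated $O(\log D)$ times. For the second part of $(c)$, take commutators along a balanced binary tree with leaves $N_i$. Part $(d)$ is Schreier's lemma.
\end{proof}

\subsection{Slow representations}

\begin{lemma}\label{lem:slow}
Let $(G,S)$ be a $D$-pair, $N\unlhd G$, and $0<\delta\leq1$. Parts $(a)$--$(c)$ hold even if $S$ does not generate $G$.
\begin{enumerate}[$(a)$]
\item $|S^{t+1}|\leq(1+\delta)|S^t|$ for some $1\leq t\leq\lceil D/\delta\rceil$.
\item For some $t\leq5D/\delta$, the average $\Phi=\E_{y\in S^t}\,y$ satisfies $\|(s-1)\Phi\|\leq\delta/2$ for all $s\in S$, in every representation. So an irreducible representation in which $\|\Phi\|\geq1/2$ is $\delta$-slow.
\item The dimensions of the $\frac12$-slow representations sum to at most $4|G|/|S|\leq2^{D+2}$.
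\item If all $\delta$-slow representations are trivial on $N$, then $N\seq S^{O(D^2/\delta)}$. Conversely, if $N\seq S^\ell$ and $\ell\delta\leq1$, then they are all trivial on $N$.
\item If $\rho$ is irreducible and has a unit vector $v$ with $\|[a,b]v-v\|\leq1$ for all $a,b\in N$, then $\rho(N)$ is abelian. Hence if all commutators of elements of $N$ are short, so is $N'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ is the pigeonhole principle. For $(b)$, apply $(a)$ with $\delta/4$, so that $|sS^t\smd S^t|\leq\frac\delta2|S^t|$. Part $(c)$ follows from Plancherel's identity
\[
\textstyle\sum_\rho\dim\rho\,\|\E_{s\in S}\rho(s)\|_{HS}^2=|G|/|S|.
\]

For $(d)$, take $t$ from $(b)$ and put $k=2D+4$. The density at $x$ of a product of $k$ random elements of $S^t$ is $\sum_\rho\dim\rho\,\tr(\rho(\Phi)^k\rho(x)\inv)$. Suppose $x\in N$. The representations trivial on $N$ contribute at least $1$, since $\rho(\Phi)$ is self-adjoint and $k$ is even. By $(b)$ and Plancherel, the others contribute at most $2^{2-k}2^D<1$ in absolute value. So $x\in S^{tk}$. For the converse, $\E_{x\in N}\,xv$ is a nonzero $N$-fixed vector, and the $N$-fixed vectors form a subrepresentation.

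For $(e)$, recall that $\E_{a,b\in N}[a,b]$ acts as $(\dim\tau)^{-2}$ on an irreducible representation $\tau$ of $N$. Since $\operatorname{Re}\langle[a,b]v,v\rangle\geq1/2$, some constituent of $\rho|_N$ is one-dimensional. By Clifford's theorem they all are. The last assertion follows from $(d)$.
\end{proof}

\section{Main lemmas}\label{sec:lemmas}

\subsection{Abelian normal subgroups}
For an abelian $N\unlhd G$, let $\widehat N=\operatorname{Hom}(N,\R/\Z)$, with the action $(g\chi)(x)=\chi(g\inv xg)$. For $\theta\in\R/\Z$, let $\|\theta\|$ be the distance to $0$, and let $e(\theta)=e^{2\pi i\theta}$.

The next lemma has a gain, in $(i)$, and a cost, in $(v)$. Both of our density increments rest on the gain being the larger.

\begin{lemma}\label{lem:lattice}
Let $(G,S)$ be a $D$-pair. Let $N\unlhd G$ be abelian and generated by $N\cap S^\ell$, where $8\leq\ell\leq D^{O(1)}$. Then $G$ has a short normal subgroup $N_0\leq N$ containing every subgroup of $N$ that lies in $S^\ell$. If $N_0=1\neq N$, then there are an integer $1\leq r\leq D+2$ and sets $\Gamma\seq\widehat N$ and $\cC\seq S^{D^3}$ with the following properties.
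\begin{enumerate}[$(i)$]
\item $N$ is generated by $r$ elements, and $|N\cap S^2|\leq D^{-6r}|N|$.
\item $\Gamma$ generates $\widehat N$, and $\|\chi(x)\|\leq D^{-9}$ for $\chi\in\Gamma$ and $x\in N\cap S^\ell$. For some short $Y\seq N$, every $\chi$ with $|\E_{y\in Y}e(\chi(y))|\geq1/2$ lies in $\Gamma$.
\item $(g-1)\Gamma\seq\Gamma$ for $g\in\cC$, and all sufficiently long products of such operators $g-1$ annihilate $\widehat N$.
\item $\cC$ is symmetric, $\cC^2\cap S^{D^3}\seq\cC$, and $sgs\inv\in\cC$ for $s\in S$ and $g\in\cC\cap S^{D^3-2}$.
\item $S$ is a union of at most $D^{5r}$ sets $X$ with $X\inv X\seq\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\eta=D^{-10}$, $k=D^3$, $m=D^6$, and $N[a]=N\cap S^a$. Let $\Gamma_b$ be the set of $\chi$ with $\|\chi(x)\|\leq\eta$ on $N[b]$. For $\ell\leq a\leq b$, each $\chi\in\Gamma_b$ has a lift $\tilde\chi\colon N[a]\to[-\eta,\eta]$. Let $r(a,b)$ be the dimension of the real span of these lifts.

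Since $N[a]$ generates $N$, an integer combination $w$ of lifts determines a character $\chi_w$. If $\|w\|_\infty\leq1/20$, then $\chi_w$ determines $w$ and is $\frac12$-slow for $(N,N[a])$. So Lemma \ref{lem:slow}$(c)$ gives
\begin{equation}\label{eq:count}
\text{at most $2^{D+2}$ integer combinations $w$ satisfy $\|w\|_\infty\leq1/20$.}
\end{equation}
Considering sums of subsets of $D+3$ independent lifts, we see that $r(a,b)\leq D+2$.

\medskip\noindent\emph{A linear action.} The function $r(a,b)$ is nondecreasing in $a$ and nonincreasing in $b$. So there are $a\geq\ell$ and $b_*\leq D^{O(1)}$ with $a+m\leq b_*-m$ and
\[
r:=r(a,b_*)=r(a+m,b_*-m).
\]
If $r=0$ then $\Gamma_{b_*}=\{0\}$, so $N$ is short by Lemma \ref{lem:slow}$(d)$, and we take $N_0=N$. Assume $r\geq1$. For all $b\in[b_*-m,b_*]$, the lifts of $\Gamma_b$ span the same space $W$ of functions on $N[a]$. Moreover, a linear relation among these lifts on $N[a]$ persists on $N[a+m]$.

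For $g\in S^k$ we have $g\Gamma_b\seq\Gamma_{b-2k}$. Hence the formula $R_g\tilde\chi=\widetilde{g\chi}$, for $\chi\in\Gamma_{b_*-m}$, defines a linear map on $W$. It maps $W$ into $W$, because the lifts of $\Gamma_{b_*}$ span. For the same reason, $R_{gh}=R_gR_h$ whenever $g,h,gh\in S^k$.

\medskip\noindent\emph{Choice of scale.} For $b\in[b_*-m,b_*]$, the lifts of $\Gamma_b$ are rational-valued, so they generate a lattice $\Lambda_b$ in $W$. Let $E_b$ be the centered ellipsoid of least volume containing them. By John's theorem, $\|w\|_\infty\leq\sqrt r\eta\leq D^{-9}$ on $E_b$. We have
\[
1/r!\leq\vol(E_b)/\operatorname{covol}(\Lambda_b)\leq2^{r+D+2},
\]
since $E_b$ contains a lattice simplex, and by \eqref{eq:count} and van der Corput's form of Minkowski's theorem. As $b$ decreases, $\vol(E_b)$ and $\Lambda_b$ can only grow. There is room for $\lfloor D^3/2\rfloor$ steps of length $2k$, so for some $b$,
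\[
\Lambda:=\Lambda_b=\Lambda_{b-2k}\qquad\text{and}\qquad\vol(E_{b-2k})\leq(1+1/D)\vol(E_b).
\]
Thus each $R_g$ with $g\in S^k$ is an automorphism of $\Lambda$, and $\chi_{R_gw}=g\chi_w$. In particular $\langle\Gamma_b\rangle$ is $G$-invariant. Its annihilator $N_0$ is therefore normal in $G$, and it is short by Lemma \ref{lem:slow}$(d)$ for $(N,N[b])$. It contains every subgroup of $N$ lying in $S^\ell$, as $[-\eta,\eta]$ contains no nontrivial subgroup of $\R/\Z$.

Now assume $N_0=1$. Give $W$ the Euclidean norm with unit ball $E=E_{b-2k}$. Fix $g\in S^k$, and let $s_1,\ldots,s_r$ be the singular values of $R_g$, so that $\prod s_i=1$. The ellipsoid $\{w:\|w\|^2+\|R_gw\|^2\leq2\}$ contains the lifts of $\Gamma_b$. Comparing its volume with that of $E_b$ gives $\prod\frac12(s_i+s_i\inv)\leq(1+1/D)^2$, and so $\sum(s_i^2+s_i^{-2}-2)=O(1/D)$. Both $\sum s_i^2$ and $\sum s_i^{-2}$ are at least $r$, so $\sum s_i^2=r+O(1/D)$. Hence
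\[
\|R_g\mp1\|_{HS}^2=2(r\mp\tr R_g)+O(1/D).
\]
As $\tr R_g$ is an integer, it lies in $[-r,r]$. Moreover $\|R_g-1\|_{HS}$ is at most $1/10$ if $\tr R_g=r$, and exceeds $1$ otherwise. Define
\[
\cC=\{g\in S^k:\tr R_g=r\},\qquad\Gamma=\{\chi_w:w\in\Lambda\cap E\}\supseteq\Gamma_b.
\]

\noindent\emph{Verification.} Property $(iv)$ follows from the dichotomy just proved. Property $(iii)$ holds because $R_g-1$ contracts the lattice $\Lambda$ by a factor of $10$ when $g\in\cC$. In $(ii)$, the set $Y$ comes from Lemma \ref{lem:slow}$(b)$ for $(N,N[b])$ with $\delta=\eta$.

For $(i)$, note that $\Lambda$ maps onto $\widehat N$. Combinations of $r$ independent lifts with integer coefficients in $[0,D^7)$ give $D^{7r}$ distinct characters that are $\frac12$-slow for $N[2]$. By Lemma \ref{lem:slow}$(c)$, $D^{7r}\leq4|N|/|N[2]|$.

For $(v)$, take a maximal family $x_1,\ldots,x_n\in S$ with $x_i\inv x_j\notin\cC$ for $i\neq j$. The polynomials
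\[
\textstyle f_i(Z)=\prod_{u=-r}^{r-1}(\tr(R_{x_i}\inv Z)-u)
\]
have degree $2r$ in $r^2$ variables, and $f_i(R_{x_j})\neq0$ exactly when $i=j$. They are therefore linearly independent, and $n\leq(r^2+1)^{2r}\leq D^{5r}$. The sets $S\cap x_i\cC$ cover $S$, and they are as required by $(iv)$.
\end{proof}

\begin{corollary}\label{cor:abelian}
Let $(G,S)$ be a $D$-pair.
\begin{enumerate}[$(a)$]
\item A short subgroup of an abelian normal subgroup has short normal closure.
\item If $G$ is solvable, then $G^{(j)}$ is short for some $j=O(\log D)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(a)$, apply Lemma \ref{lem:lattice} to the normal closure, which is short-generated.

For $(b)$, it suffices by Lemma \ref{lem:slow}$(d)$ to bound the derived length of $\rho(G)$ when $\rho$ is $L\inv$-slow. Replace $G$ by $\rho(G)$. Then $G$ has no nontrivial short normal subgroup, and $n=\dim\rho\leq2^{D+2}$. Let $A$ be a maximal abelian normal subgroup. By Lemmas \ref{lem:gen}$(b)$ and \ref{lem:lattice}$(i)$, $A$ is generated by $u=2D+2$ elements.

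The characters occurring in $\rho|_A$ generate $\widehat A$ and form a $G$-invariant set of size at most $n$. For each prime $p$, some $u$ of them separate the points of the Sylow subgroup $A_p$. So $G$ induces at most $n^u$ automorphisms of $A_p$.

Let $F$ be the Fitting subgroup of $C_G(A)$. Then $Z(F)=A$ by maximality. Also $F$ has class at most $2$: otherwise the penultimate nontrivial term of its lower central series would be abelian, hence contained in $A$, but not central. For $\chi$ occurring in $\rho|_A$, the radical of the bicharacter $\chi([x,y])$ on $F$ has index at most $n^2$, since this index is the squared dimension of a constituent of $\rho|_F$. Hence $|(F/A)_p|\leq n^{2u}$.

So $G$ induces groups of order $2^{D^{O(1)}}$ on each $A_p$ and each $(F/A)_p$. By Fact \ref{fact:groups}$(a)$, some $G^{(i)}$ with $i=O(\log D)$ centralizes $A$ and $F/A$. Then $G^{(i+1)}$ centralizes $F$, so it lies in $Z(F)$, and $G^{(i+2)}=1$.
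\end{proof}

\subsection{Simple factors}

\begin{lemma}\label{lem:simple}
There is a constant $0<c_0\leq1/4$ such that the following holds. If $T$ is nonabelian simple and $S$ is a symmetric generating set with $|S|\geq|T|^{1-c_0}$, then $T=S^k$ for some $k\leq(\log|T|)^{O(1)}$.
\end{lemma}
\begin{proof}
We may assume $T$ is large. Set $\ell=\lceil\log|T|\rceil$. We use Lemma \ref{lem:slow} with $D=\ell$.

For $T=A_n$ we use Bochert's argument \cite{Bo}. Let $\Delta$ be a smallest set of points that is fixed pointwise by no nontrivial element of $S^2$. Then $|S|\leq n^{|\Delta|}$, so $|\Delta|>n/2$. By minimality, some $1\neq g\in S^2$ fixes the complement of $\Delta$. Pick $a\in\Delta$ moved by $g$. Again by minimality, some $1\neq h\in S^2$ fixes $\Delta\setminus\{a\}$, and $h$ must move $a$. The supports of $g$ and $h$ meet only in $a$, so $[g,h]$ is a $3$-cycle. All $3$-cycles then lie in $S^{8+2n^3}$, which suffices.

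Next suppose $T$ is classical over $\mathbb F_q$ and its rank exceeds a large constant. A Levi subgroup provides a central quotient of $\SL_m(q)$ in $T$, with $m$ large and $\ell=O(m^2\log q)$. If $c_0$ is small, Lemma \ref{lem:gen}$(a)$ and Fact \ref{fact:groups}$(f)$ show that $S^8$ contains a central quotient $K$ of $\SL_{m'}(q)$ with $m'\geq m/2$. By Fact \ref{fact:groups}$(e)$, the nontrivial irreducible representations of $K$ have dimension at least $\ell^4$. Adjoining conjugates one at a time, we find conjugates $K_1,\ldots,K_u$ of $K$ by elements of $S^\ell$ that generate $T$, with $u\leq\ell$. Let $Y=\bigcup K_i$, and choose $t\leq\ell$ with $|Y^{t+1}|\leq2|Y^t|$.

Fix a nontrivial irreducible representation of $T$, and let $P_i$ be the projection onto the $K_i$-fixed vectors. Let $\lambda>0$ be the least eigenvalue of $\sum(1-P_i)$, with unit eigenvector $v$, and put $w_i=(1-P_i)v$. Then $\sum w_i=\lambda v$ and $\sum\|w_i\|^2=\lambda$. Elements of $Y$ move $v$ by at most $2\sqrt\lambda$, so $\|(1-P_i)xv\|\leq(2t+3)\sqrt\lambda$ for $x\in Y^{t+1}$. Schur orthogonality on each coset $K_ix$ in $K_iY^t\seq Y^{t+1}$ gives
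\[
\E_{x\in Y^t}|\langle xv,w_i\rangle|^2\leq2\,\E_{x\in K_iY^t}|\langle xv,w_i\rangle|^2\leq2\ell^{-4}(2t+3)^2\lambda\|w_i\|^2.
\]
By the triangle inequality and $\sum\|w_i\|\leq\sqrt{u\lambda}$, it follows that
\[
\E_{x\in Y^t}|\langle xv,v\rangle|^2\leq2u\ell^{-4}(2t+3)^2\leq1/4.
\]
So some $x\in Y^t$ moves $v$ by at least $1/2$, and $\sqrt\lambda\geq1/4\ell$. Every unit vector is therefore moved at least $\sqrt{\lambda/u}\geq\ell^{-2}$ by some element of $Y$. Now apply Lemma \ref{lem:slow}$(d)$.

Finally, suppose $T$ is of Lie type and bounded rank. Its nontrivial representations have dimension $|T|^{\Omega(1)}$. After decreasing $c_0$, none of them is $\frac12$-slow by Lemma \ref{lem:slow}$(c)$, and Lemma \ref{lem:slow}$(d)$ applies again.
\end{proof}

\begin{lemma}\label{lem:large}
Let $(G,S)$ be a $D$-pair and let $N$ be a nonabelian minimal normal subgroup. Then $N$ is short or $\log|N|\leq D^{O(1)}$.
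\end{lemma}
\begin{proof}
Write $N=T^k$ and $\delta=D^{-10}$. If $N$ is not short, there is a $\delta$-slow representation $\rho$, witnessed by $v$, that is nontrivial on $N$. For $B\leq N$, let $p(B)$ be the squared distance from $v$ to the $B$-fixed vectors. Then $p(N)=1$, and $|p(sBs\inv)-p(B)|\leq2\delta$ for $s\in S$.

\medskip\noindent\emph{Claim.} If $B=B_1\times\cdots\times B_u\leq N$ with each $B_i$ nonabelian simple, then
\[
\textstyle\sum_i p(B_i)\leq D+2\qquad\text{and}\qquad p(B)\leq2\delta+\sqrt{2D\max_ip(B_i)}.
\]
\emph{Proof.} Write $v=\sum v_\tau$ in isotypic components for $B$. Choose $\tau$ with probability $\|v_\tau\|^2$, and let $J$ be the set of $i$ such that $\tau$ is nontrivial on $B_i$. Then $\Pr(i\in J)=p(B_i)$ and $2^{|J|}\leq\dim\rho\leq2^{D+2}$. This gives the first bound.

Let $y$ be uniform in $B\cap S^2$. Let $h(J)$ be the relative entropy of $(y_i)_{i\in J}$ with respect to the uniform distribution. The chain rule gives $h(J)\leq\sum_{i\in J}h_i$, where $h_i=\log|B_i|-H(y_i\mid y_1,\ldots,y_{i-1})\geq0$ and $\sum_ih_i\leq D$. So $\E\,h(J)\leq D\max p(B_i)$. If $J\neq\emptyset$, Pinsker's inequality gives $|\E_y\langle yv_\tau,v_\tau\rangle|\leq\sqrt{2h(J)}\|v_\tau\|^2$. Hence
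\[
1-2\delta\leq\operatorname{Re}\E_y\langle yv,v\rangle\leq1-p(B)+\sqrt{2\,\E\,h(J)},
\]
as required.\clqed

Suppose $f\geq0$ is a function on a transitive $G$-set of size at least $D^3$, which has sum $O(D)$ and changes by at most $2\delta$ under $S$. Then $f=O(D^{-2})$, as we see by summing over $D^3$ points within distance $D^3$ of a maximum. If $k\geq D^3$, apply this to $p$ on the simple factors of $N$. The claim then gives $p(N)<1$, a contradiction.

Next suppose $T=A_n$ with $n\geq D^3$. Then $G$ permutes transitively the $kn$ points on which the factors act. For a point $a$, let $f(a)$ be the average of $p(A_\beta)$ over the $5$-sets $\beta\ni a$ belonging to the same factor, where $A_\beta$ is the alternating group on $\beta$. Apply the first bound of the claim to $\lfloor n/5\rfloor$ random disjoint $5$-sets in each factor. This gives $\sum f(a)=O(D)$, and so $f=O(D^{-2})$.

Given a $5$-set $\beta$, averaging now provides points $x,y\notin\beta$ such that the five $3$-cycles $(a\,x\,y)$, $a\in\beta$, all move $v$ by $O(1/D)$. They generate a copy of $A_7$ containing $A_\beta$, so $p(A_\beta)=O(D^{-2})$. By the claim, $p(B)=O(D^{-1/2})$ whenever $B$ is a product of groups $A_\beta$ with disjoint supports. Every permutation is a product of two involutions. It follows that every element of $N$ is a product of $O(1)$ elements of such groups $B$. So again $p(N)<1$.

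In the remaining cases $k<D^3$, and $T$ is sporadic, alternating of degree less than $D^3$, or of Lie type. In the last case $\log|T|=O(D^2)$, by Fact \ref{fact:groups}$(e)$ and $\dim\rho\leq2^{D+2}$.
\end{proof}

\subsection{Finding a normal subgroup}
Fix $c=c_0/3$. Call a $D$-pair $(G,S)$ \textbf{spread} if the image of $S$ in every quotient $Q$ of $G$ has size at least $|Q|^{1-c}$. This property passes to quotients.

\begin{lemma}\label{lem:ss}
Let $(G,S)$ be a spread $D$-pair. If $N\unlhd G$ is semisimple and short-generated, with $\log|N|\leq D^{O(1)}$, then $N$ is short.
\end{lemma}
\begin{proof}
Let $T$ be a simple factor of $N$, with $k$ conjugates. We first show that every inner automorphism of $T$ is induced by a short element of its normalizer. Those induced by the short generators of $N$ generate the inner automorphism group, so this is clear if $|T|\leq k$. Otherwise $Q=G/C_G(T^k)\leq\Aut(T)\wr S_k$ has order at most $|T|^{3k}$. By Lemma \ref{lem:gen}$(a)$, the image of $S^2$ in $Q$ contains at least $|T|^{(1-3c)k}$ elements of $T^k$. Some coordinate projection of these has size at least $|T|^{1-c_0}$. Conjugating by an element of $S^k$, we may assume this is the projection to $T$. Now apply Lemma \ref{lem:simple}, to this projection together with the generators above.

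Some short element of $N$ projects nontrivially to $T$. By the previous paragraph and Fact \ref{fact:groups}$(d)$, a short subset of $N$ projects onto $T$. So the kernel of this projection is short-generated, by Lemma \ref{lem:gen}$(d)$. This holds for every factor. By Lemma \ref{lem:gen}$(c)$, applied inside $N$, each factor $T$ is short-generated. Taking conjugates of a nontrivial short element of $T$, we conclude as before that $T$ is short. There are $D^{O(1)}$ factors, so $N$ is short.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $(G,S)$ be a spread $D$-pair with $G\neq1$. Then $G$ has a nontrivial normal subgroup that is either short, or abelian and short-generated.
\end{proposition}
\begin{proof}
Let $R$ be the solvable radical of $G$.

\medskip\noindent\emph{Case 1: $R=1$.} We find a nontrivial short normal subgroup. Let $E$ be the socle, a product of $m$ simple factors. By Lemma \ref{lem:large}, we may assume every minimal normal subgroup has order $2^{D^{O(1)}}$. If $|E|>2^D$, there is a normal subgroup $N\leq E$ with $D<\log|N|\leq D^{O(1)}$, and we finish by Lemmas \ref{lem:gen}$(b)$ and \ref{lem:ss}. So assume $|E|\leq2^D$. Then $m\leq D$, and $\log|G|\leq D^2$ since $G\leq\Aut(E)$. By the same two lemmas, it suffices to find a nontrivial short element of $E$.

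Consider the action of $G$ on the $m$ factors, and set $h=\log2m$. In each orbit of size greater than $h$, choose a finest block system whose blocks have size greater than $h$, and call these blocks \emph{large}. Choose a coarsest block system properly refining it, and call its blocks \emph{small}. The remaining orbits also count as small blocks. Small blocks have size at most $h$, and the stabilizer of a large block acts primitively on the small blocks inside it. Call a large block \emph{giant} if this action contains the alternating group and has degree at least $5$.

Let $G_1\unlhd G$ consist of the elements that preserve every large block, and every small block outside the giant blocks. By Fact \ref{fact:groups}$(c)$,
\[
[G:G_1]\leq m^{m/h}4^m\leq8^m\leq|E|\leq|G_1|.
\]
So $|G_1|\geq|G|^{1/2}>|G|^c$, and $G_1\cap S^2\neq\{1\}$ by Lemma \ref{lem:gen}$(a)$. Let $N$ be the normal closure of $G_1\cap S^2$. The group $E_0=N\cap E$ is nontrivial and perfect.

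On the small blocks within a giant block, $N'$ induces either the alternating group or the trivial group. Let $N_1$ be the kernel of the action of $N'$ on all small blocks. Then $N'/N_1$ is a subdirect product of nonabelian simple groups, so it is semisimple. By Lemma \ref{lem:ss} in $G/N_1$ and Lemma \ref{lem:gen}$(d)$, $N_1$ is short-generated.

By Fact \ref{fact:groups}$(b)$, the group induced by $N_1$ on any small block has diameter $D^{O(1)}$. So the kernel of each of these actions is short-generated. Lemma \ref{lem:gen}$(c)$, applied inside $N_1$, gives a short-generated group $N_2\geq E_0$ that normalizes every simple factor. By Fact \ref{fact:groups}$(d)$, $E_0\leq N_2^{(3)}\leq E$. Since $N_2^{(3)}$ is short-generated, we are done.

\medskip\noindent\emph{Case 2: $R\neq1$.} It suffices to find a nontrivial short-generated normal subgroup that is solvable of derived length $O(\log D)$, since we can then take its last nontrivial derived term. If $|R|>2^D$, let $N\leq R$ be minimal among the normal subgroups of $G$ of order greater than $2^D$. Then $|N'|\leq2^D$, and we finish by Fact \ref{fact:groups}$(a)$ and Lemma \ref{lem:gen}$(b)$.

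If $|R|\leq2^D$, then $R$ has derived length $O(\log D)$, so we may assume $R\neq G$. By Case 1, some nontrivial normal subgroup of $G/R$ is the image of a short set $\Sigma$. The normal closure $N$ of $\Sigma$ is short-generated, and $N=\Sigma(N\cap R)$. So $N\cap R$ is short-generated. If it is nontrivial we are done, and otherwise $N$ is short.
\end{proof}

\section{A Bogolyubov lemma for finite groups}\label{sec:Bogo}

In this section $S_0$ is a symmetric subset of a group $G_0$, with density at least $\alpha\geq2^{-D}$. It need not generate $G_0$.

\subsection{Reduction to solvable groups}

\begin{lemma}\label{lem:series}
Let $(G,S)$ be a $D$-pair. Suppose $1=J_0\leq\cdots\leq J_h=G$ are normal subgroups, and for each $i<h$ either $J_{i+1}\seq SJ_i$ or $[G,J_{i+1}]\leq J_i$. Then $P=G^{(\infty)}$ is short.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:abelian}$(b)$, $G^{(j)}/P$ is short in $G/P$ for some $j=O(\log D)$. So $P$ is short-generated, by Lemma \ref{lem:gen}$(c,d)$. If $P$ is not short, some $L\inv$-slow representation $\rho$ is nontrivial on $P$. Replacing $G$ by $\rho(G)$, we may assume that $P\neq1$ and that $G$ has no nontrivial short normal subgroup.

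Let $Z=Z(P)$, and take $i$ maximal with $J_i\cap P\leq Z$. Let $U/Z$ be a minimal normal subgroup of $G/Z$ contained in $(J_{i+1}\cap P)Z/Z$. Since $P$ is perfect, $P/Z$ has trivial center (Gr\"un's lemma). So some short $p\in P$ does not centralize $U/Z$. In particular $[G,J_{i+1}]\not\leq J_i$, and hence $J_{i+1}\seq SJ_i$. As $[J_i,P]\leq Z$, every element of $U$ acts on $P/Z$ as some element of $S$ does. Thus, modulo $Z$, all $U$-conjugates of a short element of $P$ are short.

We claim that $U/Z$ is short in $G/Z$. If it is abelian, the commutators $[u,p]$ with $u\in U/Z$ form a nontrivial short subgroup, and Corollary \ref{cor:abelian}$(a)$ applies. Otherwise we may assume $\log|U/Z|\leq D^{O(1)}$, by Lemma \ref{lem:large}. Take $u\in U/Z$ with $x=[u,p]\neq1$, and take $u'$ in a simple factor $T$ of $U/Z$ with $[u',x]\neq1$. Then $[u',x]\in T$ is short, and so are its $T$-conjugates. So $T$ is short by Fact \ref{fact:groups}$(d)$. The other factors are conjugates of $T$ by short elements, and the claim follows.

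Since $Z$ is central in $P$, all commutators of elements of $U$ are now short in $G$. By Lemma \ref{lem:slow}$(e)$, $U'=1$. But then $\{[u,p]:u\in U\}$ is a nontrivial short subgroup of $U$, and its normal closure is short by Corollary \ref{cor:abelian}$(a)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:solvable}
There is $H\leq G_0$ of index at most $\alpha^{-1/c}$ with $H^{(\infty)}\seq S_0^{D^{O(1)}}$.
\end{proposition}
\begin{proof}
Call a pair $J\unlhd H\leq G_0$ \emph{admissible} if $J$ is generated by $J\cap S_0^L$, and there is a series $1=J_0\leq\cdots\leq J_h=J$ of normal subgroups of $H$ in which each step satisfies $J_{i+1}\seq S_0^LJ_i$ or $[H,J_{i+1}]\leq J_i$. Set
\[
\beta(H,J)=\max_{g\in S_0}|S_0J\cap gH|/|H|\in[\alpha,1].
\]
Choose an admissible pair maximizing $\beta(H,J)|H|^c$ and, subject to this, $|J|$. Comparison with $(G_0,1)$ gives $[G_0:H]\leq\alpha^{-1/c}$. If $J=H$, we finish by applying Lemma \ref{lem:series} to the $D$-pair $(H,H\cap S_0^L)$.

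Suppose instead that $G=H/J\neq1$. Let $g$ attain the maximum in $\beta(H,J)$. Let $X$ and $S$ be the images in $G$ of $g\inv S_0\cap H$ and $S_0^2\cap H$. Then $1\in X\seq S$ and $|X|=\beta(H,J)|G|$. Replacing $H$ by a subgroup containing $J$ preserves admissibility. So by maximality, a coset of any $K\leq G$ contains at most $[G:K]^{c-1}|X|$ elements of $X$. Hence $(G,S)$ is a spread $D$-pair. It has no nontrivial short normal subgroup, since the preimage of one could replace $J$.

By Proposition \ref{prop:normal}, $G$ has a nontrivial short-generated abelian normal subgroup $N$. Apply Lemma \ref{lem:lattice} to $N$; necessarily $N_0=1$. By $(v)$, there is $X_1\seq X$ with $|X_1|\geq D^{-5r}|X|$ and $X_1\inv X_1\seq\cC$. Let $G_1=\langle X_1\inv X_1,N\rangle$. By $(iii)$, $G_1$ acts nilpotently on $\widehat N$, and hence on $N$. So the preimages $H_1$ of $G_1$ and $J_1$ of $N$ form an admissible pair. The set $X_1$ lies in one coset of $G_1$, and by $(i)$ each coset of $N$ contains at most $D^{-6r}|N|$ of its elements. Therefore
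\[
\beta(H_1,J_1)\geq\frac{|X_1N|}{|G_1|}\geq\frac{D^{6r}|X_1|}{|G_1|}\geq D^r\beta(H,J)[H:H_1],
\]
which contradicts maximality.
\end{proof}

\subsection{The solvable case}

\begin{proposition}\label{prop:commutator}
If $G_0$ is solvable, there is $G\leq G_0$ of index at most $\alpha^{-8}$ with $G'\seq S_0^{D^{O(1)}}$.
\end{proposition}
\begin{proof}
For $K\leq G_0$, set $\beta(K)=\max_{g\in S_0}|S_0\cap gK|/|K|\in[\alpha,1]$. By averaging, $\beta$ does not decrease on passing to a subgroup. Choose $G\leq G_0$ maximizing
\[
\Psi(G)=\beta(G)\beta(G')|G|^{1/4}.
\]
Then $[G_0:G]\leq\alpha^{-8}$. Let $S=S_0^2\cap G$. For a suitable $g\in S_0$, the set $X=g\inv S_0\cap G\seq S$ has size $\beta(G)|G|$. It generates $G$, since otherwise $\Psi(\langle X\rangle)>\Psi(G)$. So $(G,S)$ is a $D$-pair. We assume that $M=G'$ is not short, and construct $H$ with $\Psi(H)>\Psi(G)$.

Let $\gamma>0$ be a small absolute constant. Suppose $N\unlhd G$ has abelian image in a representation $\rho$. For a vector $u$ with nonzero $N$-weight components $u_\chi$, define
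\[
\xi(u)=\sum_\chi\frac{u_\chi\otimes\overline{u_\chi}}{\|u_\chi\|}\in\rho\otimes\bar\rho.
\]
The summands are orthogonal. The map $\xi$ is $G$-equivariant, norm-preserving, and $3$-Lipschitz, and its values are fixed by $N$.

\medskip\noindent\emph{Claim 1.} There are $N=G^{(j-1)}$ with $2\leq j=O(\log D)$, an irreducible $\rho$ with $\rho(M)\neq1$ and $\rho(N)$ abelian, and a unit vector $v$, such that
\[
\|sv-v\|\leq D^{O(1)}/L\quad(s\in S),\qquad\|x\xi(v)-\xi(v)\|=O(\gamma)\quad(x\in M).
\]
\emph{Proof.} For $j\geq2$, let $\kappa_j>0$ be the infimum of $\max_{s\in S}\|su-u\|$ over unit vectors $u$ in representations of $G/G^{(j)}$ with no nonzero $M$-fixed vector. These representations may be reducible. Set $\kappa_1=\infty$. By Lemma \ref{lem:slow}$(d)$ and Corollary \ref{cor:abelian}$(b)$, $\kappa_{j_0}\leq1/L$ for some $j_0=O(\log D)$. Choose $j\leq j_0$ minimizing $\gamma^{-j}\kappa_j$. Then $\kappa_j\leq D^{O(1)}/L$ and $\kappa_j\leq\gamma\kappa_{j-1}$.

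Take a representation $\bigoplus\rho_i$ as above, with each $\rho_i$ irreducible, and a unit vector $u=\bigoplus u_i$ that $S$ moves by at most $2\kappa_j$. The vector $\bigoplus\xi(u_i)$ is fixed by $N$, and $S$ moves it by at most $6\kappa_j$. By the definition of $\kappa_{j-1}$, it is within $6\gamma$ of an $M$-fixed vector.

Let $\Phi$ be given by Lemma \ref{lem:slow}$(b)$ with $\delta=D\kappa_j/\gamma$, so that $\|\Phi u-u\|\leq10\gamma$. By averaging there is $i$ with $u_i\neq0$ such that $\|\Phi u_i-u_i\|$, and the distance from $\xi(u_i)$ to the $M$-fixed vectors, are both $O(\gamma)\|u_i\|$. Take $\rho=\rho_i$ and $v=\Phi u_i/\|\Phi u_i\|$.\clqed

Bars will denote images under $\rho$. The group $\bar G$ has no nontrivial short normal subgroup. Let $\nu(\chi)=\|v_\chi\|^2$, a probability measure on the characters of $\bar N$. Comparing the norms of the summands in $x\xi(v)$ and $\xi(v)$, we see that $M$ moves $\nu$ by $O(\gamma)$ in total variation.

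\medskip\noindent\emph{Claim 2.} The group $A=C_{\bar M}(\bar N)$ is abelian.

\noindent\emph{Proof.} Each $a\in A$ preserves the weight spaces of $\bar N$. Writing $\hat v_\chi=v_\chi/\|v_\chi\|$, we have
\[
\textstyle\sum_\chi\nu(\chi)\big(2-2|\langle a\hat v_\chi,\hat v_\chi\rangle|^2\big)=\|a\xi(v)-\xi(v)\|^2=O(\gamma^2).
\]
So $\|av-z_av\|=O(\gamma)$ for some unitary $z_a$ that is scalar on each weight space. The operators $z_a$ commute with $A$ and with each other. Hence $\|abv-bav\|=O(\gamma)$ for all $a,b\in A$, and Lemma \ref{lem:slow}$(e)$ applies.\clqed

Let $N_1\leq A$ be the normal closure in $\bar G$ of $\bar N\cup(A\cap\bar S^8)$. It is short-generated, as is $\bar N$. It is also nontrivial: if $\bar N=1$, then $A=\bar M$ contains a nontrivial commutator of two elements of $\bar S$. Apply Lemma \ref{lem:lattice} to $N_1$, with $\ell$ so large that $\bar N\cap\bar S^\ell$ generates $\bar N$. We obtain $r$, $\Gamma$, and $\cC$. Let $\Gamma_0$ be the set of restrictions to $\bar N$ of the characters in $\Gamma$. The short set $Y$ in $(ii)$ satisfies $\|v-\E_{y\in Y}\,yv\|\leq\gamma$, and so $\nu(\Gamma_0)\geq1-O(\gamma)$.

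\medskip\noindent\emph{Claim 3.} $\cC\cap\bar M\cap\bar S^8\seq N_1$.

\noindent\emph{Proof.} Let $U_i=\langle\cC\cap\bar M\cap\bar S^{2i}\rangle$. By $(v)$, $U_1$ has index at most $2^DD^{5r}$ in $\bar M$. By $(iv)$, conjugation by $\bar S$ takes $U_i$ into $U_{i+1}$ as long as $2i+2\leq D^3$. So some $U=U_i$ with $i\geq4$ is normal in $\bar G$. It suffices to show that $U$ centralizes $\bar N$.

Since $\nu$ is nearly $M$-invariant, there is a weight $\chi$ with $u\chi\in\Gamma_0$ for more than half of all $u\in U$. Suppose $U$ does not fix $\chi$. By $(iii)$, there is a longest product $(g_1-1)\cdots(g_t-1)$ with $g_1,\ldots,g_t\in\cC\cap U$ that does not annihilate $\chi$, and $t\geq1$. Let $\omega=(g_1-1)\cdots(g_{t-1}-1)$. By maximality, $\omega(u-1)(u'-1)\chi=0$ for all $u,u'\in U$. So $u\mapsto\omega(u-1)\chi$ is a homomorphism from $U$ onto a nonzero group $V$ of characters.

Since $\omega\Gamma_0\seq\Gamma_0$, more than half of the coset $\omega\chi+V$ lies in $\Gamma_0$. Hence $V\seq\Gamma_0-\Gamma_0$. By $(ii)$, all members of $V$ are within $2D^{-9}$ of $0$ on a generating set of $\bar N$. This forces $V=0$, a contradiction.

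So $U$ fixes $\chi$. Being normal, it fixes all conjugates of $\chi$. By Clifford's theorem these are all the weights, so $U$ centralizes $\bar N$.\clqed

By $(v)$, there is $X_1\seq X$ with $|X_1|\geq D^{-5r}|X|$ and $\bar X_1\inv\bar X_1\seq\cC$. Choose $H\leq G$ and $x\in X_1$ maximizing $|X_1\cap xH|/|H|^{3/4}$, and let $X_2=x\inv X_1\cap H$. Comparison with $G$ gives
\begin{equation}\label{eq:cost}
\beta(H)|H|^{1/4}\geq D^{-5r}\beta(G)|G|^{1/4}.
\end{equation}
By maximality, $X_2$ meets at least $[H:K]^{3/4}$ cosets of any $K\leq H$. In particular $X_2$ generates $H$.

\medskip\noindent\emph{Claim 4.} $\bar H$ is abelian.

\noindent\emph{Proof.} We have $\bar X_2\seq\cC\cap\bar S^2$. By $(iv)$ and Claim 3, commutators of elements of $\bar X_2$ lie in $N_1\cap\bar S^8$. So $\bar H'\leq N_1$. Suppose $\bar H'\neq1$, and pick $\chi\in\Gamma$ nontrivial on $\bar H'$. Replace $\chi$ by $(g-1)\chi$, with $g\in\bar X_2$, for as long as the result can be kept nontrivial on $\bar H'$. By $(iii)$ this process stops, with $\chi\in\Gamma$ whose restriction to $\bar H'$ is nonzero and $H$-invariant.

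Then $\chi([y,z])$ is a nonzero alternating bicharacter on $H$. Its radical $K$ has index $n\geq4$, and the image $Z$ of $X_2$ in $H/K$ has size at least $n^{3/4}$. By $(ii)$, Cauchy--Schwarz, and orthogonality of characters,
\[
\tfrac34|Z|^2\leq\Big|\sum_{y,z\in Z}e(\chi([y,z]))\Big|\leq\sqrt n\,|Z|.
\]
So $n^{1/4}\leq4/3$, contradicting $n\geq4$.\clqed

Let $M_0=M\cap\ker\rho$, and let $M_1$ be the preimage of $N_1$ in $M$. For $g\in S_0$, the set $g\inv S_0\cap M_1$ lies in $S$. By $(i)$, it meets at most a $D^{-6r}$ proportion of the cosets of $M_0$ in $M_1$. Since $H'\leq M_0$ by Claim 4,
\[
\beta(H')\geq\beta(M_0)\geq D^{6r}\beta(M_1)\geq D^{6r}\beta(G').
\]
With \eqref{eq:cost}, this gives $\Psi(H)\geq D^r\Psi(G)$, the desired contradiction.
\end{proof}

\subsection{The abelian case}

\begin{lemma}\label{lem:Bohr}
If $G_0$ is abelian, then $S_0^{160D+1}$ contains a $(1/2,3D)$-Bohr neighborhood in $G_0$.
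\end{lemma}
\begin{proof}
By Lemma \ref{lem:slow}$(a)$, there is $t\leq80D$ such that $Y=S_0^t$ satisfies $|S_0Y|\leq\frac{81}{80}|Y|$. The function $\phi(x)=|xY\cap Y|/|Y|$ is positive definite with $\phi(1)=1$. So $\phi(x)=\E\,\chi(x)$ for some random character $\chi\colon G_0\to S^1$. Take $m=3D$ independent copies of $\chi$, and let $B_\delta$ be the resulting $(\delta,m)$-Bohr neighborhood.

If $x\in S_0$, then $\E|\chi(x)-1|^2\leq1/40$, and so $\Pr(x\in B_{1/2})\geq(9/10)^m$. If $x\notin Y^2$, then $\E\,\chi(x)=0$, and so $\Pr(x\in B_1)\leq(2/3)^m$. Since $(9/10)^m2^{-D}>(2/3)^m$, some choice of characters satisfies
\[
|B_{1/2}\cap S_0|>|B_1\setminus Y^2|.
\]
If there were $x\in B_{1/2}\setminus Y^2S_0$, then $x(B_{1/2}\cap S_0)$ would lie in $B_1\setminus Y^2$. So $B_{1/2}\seq Y^2S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bogo}]
Take $D=\lceil\log(1/\alpha)\rceil+O(1)$. Proposition \ref{prop:solvable} gives $H_1\leq G$ of index at most $\alpha^{-1/c}$ with $P=H_1^{(\infty)}\seq S^{D^{O(1)}}$. The image of $S^2\cap H_1$ in the solvable group $H_1/P$ has density at least $\alpha$. So Proposition \ref{prop:commutator} gives $P\leq H\leq H_1$ with $[H_1:H]\leq\alpha^{-8}$ and $H'\seq S^{D^{O(1)}}P\seq S^{D^{O(1)}}$. Apply Lemma \ref{lem:Bohr} to the image of $S^2\cap H$ in $H/H'$, and pull the Bohr neighborhood back to $H$.
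\end{proof}

\section{Structure and regularity}\label{sec:NIP}

Part $(ii)$ of the next lemma is contained in \cite[Lemma 3.3]{CT}. Part $(i)$ replaces \cite[Lemma 3.5]{CT}, which would lead to an exponent quadratic in $d$.

\begin{lemma}\label{lem:structure}
Let $A\seq G$ be nonempty, let $\epsilon\in(0,1)$, and let $B\seq\St^r_{\epsilon^2/8}(A)$ be symmetric.
\begin{enumerate}[$(i)$]
\item $|A\smd FB|<\epsilon|A|$ for some $F\seq A$ with $|F|\leq(\ln(4/\epsilon)+2)|A|/|B|$.
\item $|Z^\ell_\epsilon(A,B)|\leq\epsilon|A|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $\eta=\epsilon^2/8$ and $\lambda=\ln(4/\epsilon)$. For $a\in A$, let $p_a=|aB\cap A|/|B|$. Then $\E_{a\in A}(1-p_a)\leq\eta/2$, and in particular $|B|\leq2|A|$. Let $F$ consist of $f=\lceil\lambda|A|/|B|\rceil$ independent uniform elements of $A$, so that $f|B|\leq(\lambda+2)|A|$. We have $\E|FB\setminus A|\leq f|B|\eta/2$. For $a\in A$, convexity gives
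\[
\Pr(a\notin FB)\leq e^{-\lambda p_a}\leq e^{-\lambda}+(1-p_a).
\]
Since $\lambda+3\leq6/\epsilon$, it follows that $\E|A\smd FB|\leq((\lambda+3)\eta/2+\epsilon/4)|A|<\epsilon|A|$.

For $(ii)$, count the pairs $(g,b)\in G\times B$ for which exactly one of $g$ and $gb$ lies in $A$. There are at most $\eta|A||B|$ of them, and each $g\in Z^\ell_\epsilon(A,B)$ occurs in at least $\epsilon|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $R=2d/\alpha\epsilon\geq2$ and $\eta=R^{-C}$, where $C$ is a large absolute constant. Let $S=\St^r_\eta(A)$, which is symmetric. Take a maximal set $E\seq A$ with $|Ax\smd Ay|>\eta|A|$ for distinct $x,y\in E$. Then $A\seq SE$, and $|E|\leq(30/\alpha\eta)^d$ by Fact \ref{fact:HPL}. So $S$ has density at least $R^{-(C+7)d}$.

Theorem \ref{thm:Bogo} gives a subgroup $H$ and a $(1/2,m)$-Bohr neighborhood $B\seq S^k$ in $H$, with $[G:H]$ and $2^m$ at most $R^{O(Cd)}$ and $k\leq(CR)^{O(1)}$. For large enough $C$ we have $k\eta\leq\epsilon^2/8$. Hence $B\seq\St^r_{k\eta}(A)\seq\St^r_{\epsilon^2/8}(A)$. Dividing the circle into $13$ equal arcs shows that $|B|\geq13^{-m}|H|$. Now apply Lemma \ref{lem:structure}.
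\end{proof}

In \cite{CT}, a Bohr neighborhood is a set $\{x\in G:\tau(x)\in K,\ \|\tau(x)-1\|<\delta\}$, where $\tau$ is a unitary representation of $G$ and $K\unlhd\tau(G)$ is diagonal. Its complexity is the maximum of $\delta\inv$, $\dim\tau$, and $[\tau(G):K]$.

\begin{corollary}\label{cor:normal}
Under the hypotheses of Theorem \ref{thm:main}, the conclusion of Theorem \ref{thm:CT} holds with $|F|$ and the complexity at most $\exp((2d/\alpha\epsilon)^{O(d)})$.
\end{corollary}
\begin{proof}
Let $\chi_1,\ldots,\chi_m$ define $B$ in the previous proof, and let $H_0$ be the normal core of $H$. Let $\tau$ be induced from $1\oplus\chi_1\oplus\cdots\oplus\chi_m$. Then $\dim\tau=(m+1)[G:H]$ and $\ker\tau\leq H_0$. The group $\tau(H_0)$ is diagonal, of index at most $[G:H]!$ in $\tau(G)$. The set $B_0=\{x\in H_0:\|\tau(x)-1\|<1/2\}$ is contained in $B$ and has size at least $13^{-\dim\tau}|H_0|$. Apply Lemma \ref{lem:structure} to $B_0$.
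\end{proof}

\begin{remark}\label{rem:normal}
Normality is incompatible with polynomial bounds (compare \cite[Section 6]{Sis}). Let $A$ be a point stabilizer in $G=S_n$, with $n\geq5$. Its translates have VC-dimension $1$, and $\alpha=1/n$. Every Bohr neighborhood in a nontrivial normal subgroup contains $A_n$, whereas $\St^r_\epsilon(A)=A$. So only the trivial normal subgroup can be used, and its index is $(1/\alpha)!$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $d=3n$, and fix a prime $p>(n/\epsilon)^n$. Let $V=(\Z/p\Z)^n$ and $G=V\rtimes S_n$, with $(x,\sigma)(a,\tau)=(x+\sigma a,\sigma\tau)$. Let $I=\{0,\ldots,(p-1)/2\}$ and
\[
A=\{(x,\sigma)\in G:x_1\in I\}.
\]
The right translates of $A$ have the form $\{(x,\sigma):x_1+a_{\sigma\inv(1)}\in I\}$. On each of the $n$ classes determined by $\sigma\inv(1)$, these are preimages of arcs, which have VC-dimension at most $3$. So $\VC^r_G(A)\leq3n$. The left translates have the form $\{(x,\sigma):x_i\in I+t\}$, and leave at most $2sn$ traces on any $s\geq1$ points. So $\VC^\ell_G(A)\leq3n$ as well.

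For $y=(a,\tau)$, represent each $a_i$ in $(-p/2,p/2)$. Then
\[
\|y\|:=\frac{|Ay\smd A|}{|G|}=\frac2{np}\sum_{i=1}^n|a_i|.
\]
Let $B$ be a Bohr neighborhood in $H\leq G$ with $|Z^\ell_\epsilon(A,B)|\leq\epsilon|G|$. For uniform $g\in G$ and $b,b'\in B$, the probability that exactly one of $gb$ and $gb'$ lies in $A$ is at most $3\epsilon$. That is,
\begin{equation}\label{eq:mean}
\E_{b,b'\in B}\|b\inv b'\|\leq3\epsilon.
\end{equation}
So for some $b$, at least half of $b\inv B$ lies in $\{y:\|y\|\leq6\epsilon\}$. The number of $a\in V$ with $\sum|a_i|\leq3\epsilon np$ is at most $2^n\binom{\lfloor3\epsilon np\rfloor+n}{n}\leq(22\epsilon p)^n$. Hence
\begin{equation}\label{eq:eps}
|G|/|B|\geq(44\epsilon)^{-n}.
\end{equation}

If $[G:H]\geq p$, the theorem is immediate. Otherwise $V\leq H$, and $H=V\rtimes Q$ for some $Q\leq S_n$. Now $B$ is a union of cosets of $H'$, and $H'$ contains all vectors that sum to zero on each $Q$-orbit. So the $i$th coordinate of $b\inv b'$ is uniformly distributed whenever $Q$ moves $i$, and its mean absolute value is then at least $p/5$. By \eqref{eq:mean}, $Q$ moves at most $15\epsilon n/2\leq n/2$ points. Hence
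\begin{equation}\label{eq:d}
|G|/|B|\geq[S_n:Q]\geq n!/\lfloor n/2\rfloor!\geq(n/2)^{n/2}.
\end{equation}
The geometric mean of \eqref{eq:eps} and \eqref{eq:d}, with weights $1/3$ and $2/3$, is $(n/88\epsilon)^{n/3}=(d/264\epsilon)^{d/9}$.
\end{proof}

\begin{remark}
In this example $\VC^\ell_G(A)=O(\log2n)$. So the use of right translates in Theorem \ref{thm:main} matters: in terms of left translates alone, a bound for the same conclusion must be doubly exponential in the dimension. Applying Theorem \ref{thm:main} to $A\inv$ gives the mirror-image statement, with $BF$ in place of $FB$.
\end{remark}

\end{document}
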